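# Enumeration of Characteristic Substrings in BWT-runs Bounded Time and Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximal repeats, minimal unique substrings, and minimal absent words are basic tools in string processing and computational biology. For a string of length $n$ whose Burrows-Wheeler transform (BWT) has $r$ runs, the r-enum algorithm lists all three families in $O(r)$ words of working space. Its fastest version still takes $\Omega(n)$ time, however small the input and the output are. Within this space, the term $n$ has been removed only for minimal unique substrings, where the best bound is $O(r\log^4 n)$. We present *f-enum (frontier-based enumeration)*, a deterministic algorithm that enumerates each of the three families from the run-length encoded BWT in $O(r\log r\log n+occ)$ time and $O(r)$ words, where $occ$ is the number of reported strings. Within the same bounds, it reports a text position for every output. It also computes the suffix-array and LCP samples at the run boundaries in $O(r\log r\log n)$ time.

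## 1 Introduction

Maximal repeats, minimal unique substrings, and minimal absent words are collectively called *characteristic substrings*. They are used in sequence analysis [10] and data compression [5], where the inputs are often very long and highly repetitive. Algorithms for such inputs should have costs governed by the compressed size.

The BWT [3] underlies the standard space-efficient enumeration algorithms. Beller et al. [2] and Belazzougui et al. [1] visit the internal nodes of the suffix tree by following Weiner links on the BWT. Both use at least linear time and a linear number of bits.

The *run-length encoded BWT (RLBWT)* takes $O(r)$ words, where $r$ is the number of runs in the BWT. Nishimoto and Tabei [15] introduced r-enum, which enumerates all three families from the RLBWT in $O(r)$ words and $O(n\log\log_w(n/r)+occ)$ time for word size $w$. Kimura and I [14] lowered the time to $O(n+occ)$. Very recently, I and Köppl [11] enumerated minimal unique substrings in $O(r\log^4 n)$ time and $O(r)$ words, by first computing the suffix-array and LCP samples at the run boundaries.

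Output-sensitive algorithms for the other two families start from larger indexes. Given the compressed suffix tree of Gagie et al. [8], Tsuruzono et al. [17] construct the compact directed acyclic word graph (CDAWG), whose nodes represent the maximal repeats. Inenaga et al. [12] enumerate minimal absent words from a CDAWG-sized structure, which can take $\Theta(n)$ words even for constant $r$. To our knowledge, $O(n+occ)$ remains the best time bound for these two families in $O(r)$ words.

*Contribution.* We present f-enum, which enumerates each family from the RLBWT alone in $O(r\log r\log n+occ)$ time and $O(r)$ words (Theorem 10). For maximal repeats and minimal absent words, this replaces $n$ by a term near-linear in the input size and keeps constant time per output. For minimal unique substrings and for the samples, it improves the bound of [11] by a factor of at least $\log^2 n$. When $r\log r\log n>n$, one can run the algorithm of [14] instead, so the overall enumeration bound is $O(\min\{n,\,r\log r\log n\}+occ)$. Table 1 compares the results.

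**Table 1.** Enumeration from the RLBWT, with space in words. The method marked † also needs a prebuilt compressed suffix tree, and $e_L$ is the number of left extensions of maximal repeats.

| Family | Method | Running time | Working space |
|---|---|---|---|
| Maximal repeats | r-enum [15] | $O(n\log\log_w(n/r))$ | $O(r)$ |
| | Kimura and I [14] | $O(n)$ | $O(r)$ |
| | Tsuruzono et al. [17]† | $O(e_L\log n\log(n/r))$ | $O(r\log(n/r)+e_L)$ |
| | **f-enum** | $O(r\log r\log n+occ)$ | $O(r)$ |
| Minimal unique substrings | r-enum [15] | $O(n\log\log_w(n/r))$ | $O(r)$ |
| | Kimura and I [14] | $O(n)$ | $O(r)$ |
| | I and Köppl [11] | $O(r\log^4 n)$ | $O(r)$ |
| | **f-enum** | $O(r\log r\log n)$ | $O(r)$ |
| Minimal absent words | r-enum [15] | $O(n\log\log_w(n/r)+occ)$ | $O(r)$ |
| | Kimura and I [14] | $O(n+occ)$ | $O(r)$ |
| | **f-enum** | $O(r\log r\log n+occ)$ | $O(r)$ |

R-enum processes repeats by increasing length, whereas f-enum processes them by decreasing frequency. It maintains a graph of size $O(r)$ on the boundary between processed and unprocessed strings. The vertices whose frequency is within a factor of two of the current bound form disjoint paths and cycles. One phase eliminates all of them and halves the bound. The maximal repeats passed over in a phase appear as crossings of $O(r)$ segments, so each can be reported in constant time.

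Several ingredients have precedents. Our graph is a variable-length Rauzy graph, and the evolution of Rauzy graphs at maximal repeats (bispecial factors) is classical [4]. Grouping vertices by frequency to obtain disjoint paths follows the idea of the symmetric centroid decomposition [9], and eliminating a cycle resembles block compression in recompression [13]. Following many parallel trajectories at once is known from quadratic word equations [16], normal curves [7], and interval exchanges [6]. I and Köppl [11] apply that idea to the RLBWT through Rauzy induction. Our proofs do not rely on these results.

Section 2 gives definitions and two tools. Section 3 presents the traversal, and Section 4 derives the enumeration algorithms. Section 5 adds text positions.

## 2 Preliminaries

Let $T[1..n]$, $n\ge2$, be a string over $\Sigma=\{1,\dots,\sigma\}$. As in [15], the last character $\#$ of $T$ occurs nowhere else, and every character of $\Sigma$ occurs in $T$. For a nonempty string $Q$, let ${}^-Q$ and $Q^-$ be $Q$ without its first and its last character, respectively. The *core* of $Q$, for $|Q|\ge2$, is $Q$ without both.

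A *repeat* is a string with at least two occurrences in $T$, and the empty string $\varepsilon$ is a repeat. A repeat $P$ is a *maximal repeat* if $cP$ and $Pc$ have fewer occurrences than $P$ for every $c\in\Sigma$. A string $Q$ is a *minimal unique substring* if it occurs once and ${}^-Q$ and $Q^-$ are repeats. It is a *minimal absent word* if it does not occur but ${}^-Q$ and $Q^-$ do.

We use a word RAM with words of $\Theta(\log n)$ bits and the usual arithmetic, including division. Space is measured in words. Outputs are streamed and do not count as working space.

### 2.1 Circular occurrences

We extend $T$ to all integer positions by $T[i+n]=T[i]$. From now on, occurrences are taken in this periodic string and counted modulo $n$. Let $\mathsf{freq}(P)$ be their number. A string containing $\#$ has frequency at most one. Circular and ordinary occurrences agree for strings that contain $\#$ at most as their last character. Hence, for a nonempty string $P$ and characters $a,b$:

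- **(C1)** $P$ is a maximal repeat if and only if it is preceded by two distinct characters and followed by two distinct characters.
- **(C2)** $aPb$ is a minimal unique substring if and only if $\mathsf{freq}(aPb)=1$ and $\mathsf{freq}(aP),\mathsf{freq}(Pb)\ge2$.
- **(C3)** $aPb$ is a minimal absent word if and only if $a\ne\#$, $\mathsf{freq}(aPb)=0$, and $\mathsf{freq}(aP),\mathsf{freq}(Pb)\ge1$.

In (C2) and (C3), the conditions imply that $P$ is a maximal repeat.

### 2.2 Suffix array, BWT, and RLBWT

The suffix array $\mathsf{SA}$ lists the starting positions of the suffixes of $T$ in lexicographic order, and we call its indexes *rows*. $\mathsf{LCP}[i]$ is the length of the longest common prefix of the suffixes in rows $i-1$ and $i$, with $\mathsf{LCP}[1]=0$. The rows at which $P$ occurs form an interval $\mathsf{interval}(P)$ of size $\mathsf{freq}(P)$. The *rich representation* $\mathsf{repr}(P)$ consists of $|P|$, $\mathsf{interval}(P)$, and the pairs $(c,\mathsf{interval}(Pc))$ for all *children* $Pc$ of $P$, that is, all $Pc$ that occur.

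The BWT is the array $L[i]=T[\mathsf{SA}[i]-1]$. The RLBWT stores the character and the starting row of each of its $r$ maximal runs, and $2\le\sigma\le r$. The function $\mathsf{LF}$ maps the row of position $j$ to the row of position $j-1$.

In $O(r\log r)$ time, we sort the runs by character and store prefix sums of their lengths. Binary search then evaluates $L$, $\mathsf{LF}$, and $\mathsf{LF}^{-1}$ in $O(\log r)$ time. It also performs a *backward step*, which computes $\mathsf{interval}(aP)$ from $a$ and $\mathsf{interval}(P)$.

### 2.3 Piecewise translations and periodic sums

A partial injection $g$ on the integers has $k$ *pieces* if its domain consists of $k$ intervals on each of which $g(i)-i$ is constant. The composition of maps with $k$ and $k'$ pieces has at most $k+k'$ pieces and can be computed by sorting.

If $g$ has no cycles, an *orbit* is a maximal sequence $i,g(i),\dots,g^s(i)$ with $s\ge0$. A *bundle* $(i,j,c,s)$ represents $c$ orbits, leading from $i+z$ to $j+z$ in $s$ steps for $0\le z<c$. In the following lemmas, $k\ge2$ and all integers have $O(\log n)$ bits. Appendix A contains the proofs.

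**Lemma 1.** *Let $g$ be a strictly increasing partial map from an integer interval to itself, with $k$ pieces and no fixed point. We can partition its orbits into $O(k)$ bundles in $O(k\log k)$ time and $O(k)$ words.*

**Lemma 2.** *Given a period $p\ge1$, $k$ points $(\xi_i,\eta_i)$ with weights $\mu_i$, and $O(k)$ queries $(\xi,\eta)$, we can compute*
$$\sum_i\mu_i\cdot|\{q\in\mathbb Z:\ \xi_i+qp\le\xi,\ \eta_i+qp\ge\eta\}|$$
*for all queries in $O(k\log k)$ total time and $O(k)$ words.*

## 3 Traversing all repeats in $O(r\log r\log n)$ time

This section partitions the nonempty repeats among sets called *regions* and computes a compact description of each region.

### 3.1 Data structures

A *base* is a set $D$ of occurring strings that contains $\varepsilon$, is closed under substrings, and has no string containing $\#$. It will hold the strings already processed. A *frontier string* is an occurring string $Q\notin D$ that has length one or has its core in $D$. Every occurring string outside $D$ contains a frontier string, namely a shortest substring outside $D$.

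A *frontier occurrence* is an interval $[i,j]$ of integer positions such that $T[i..j]$ is a frontier string. For each value of $i+j$ there is exactly one: the shortest interval with that sum whose string is outside $D$. Ordered by $i+j$, the frontier occurrences form the *walk*.

The successor of $[i,j]$ on the walk is $[i,j+1]$ if $T[i+1..j]\in D$, and $[i+1,j]$ otherwise, because in each case that interval satisfies the definition. Symmetrically, the predecessor is $[i-1,j]$ if $T[i..j-1]\in D$, and $[i,j-1]$ otherwise.

The *frontier graph* $G(D)$ has the frontier strings as vertices and the steps of the walk as arcs. Thus:

- If ${}^-Q\in D$, then $Q$ has an *extension arc* to every occurring $Qb$. Otherwise its only outgoing arc is the *deletion arc* to ${}^-Q$.
- If $Q^-\in D$, then $Q$ has an arc from every occurring $aQ$. Otherwise its only incoming arc comes from $Q^-$.

A *merge* is a vertex of in-degree at least two, and a *fork* is a vertex of out-degree at least two.

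**Lemma 3.** *The intervals of the merges are pairwise disjoint, and $\sum_Q(\mathrm{outdeg}(Q)-1)=\sum_Q(\mathrm{indeg}(Q)-1)<r$.*

*Proof.* A merge $Q'$ satisfies $Q'^-\in D$, so no vertex is a proper prefix of it. This gives disjointness. The interval of a merge of in-degree $d$ contains $d$ distinct characters of $L$, and hence at least $d-1$ of the $r-1$ run boundaries. Both sums equal the number of arcs minus the number of vertices. ∎

We store $G(D)$ in compact form. Its *nodes* are the merges, the forks, and the vertex $\#$. Its *edges* are the paths between nodes with no node inside. By Lemma 3, there are $O(r)$ nodes and edges. A node $Q$ stores $|Q|$ and $\mathsf{interval}(Q)$. An edge $e$ from $Q$ to $Q'$ stores:

1. the number $\mathsf{shift}(e)$ of its deletion arcs;
2. if $Q$ is a fork, the character $b$ of its first arc $Q\to Qb$, and $\mathsf{interval}(Qb)$;
3. if $Q'$ is a merge, the character $a$ of its last arc $aQ'\to Q'$.

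Let $\mathsf{src}(e)$ be $\mathsf{interval}(Qb)$ if $Q$ is a fork, and $\mathsf{interval}(Q)$ otherwise. Let $\mathsf{dst}(e)$ be $\{i\in\mathsf{interval}(Q'):L[i]=a\}$ if $Q'$ is a merge, and $\mathsf{interval}(Q')$ otherwise. Following the walk along $e$ maps $\mathsf{src}(e)$ bijectively onto $\mathsf{dst}(e)$ and advances the text position by $\mathsf{shift}(e)$. This map preserves the order of rows, because it deletes the same characters from the front of every suffix.

We sometimes keep extra vertices as nodes. *Contraction* removes each of them by joining its two edges and adding their shifts.

Initially $D=\{\varepsilon\}$. The vertices are then the characters and the occurring strings of length two, with arcs $a\to ab\to b$. Intersecting the runs with the intervals of the characters finds all the strings $ab$, of which there are at most $r+\sigma$. Backward steps and a contraction give the compact graph in $O(r\log r)$ time.

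### 3.2 Algorithm

The algorithm has one *phase* for each $\theta=2^{\lceil\log_2 n\rceil-1},\dots,4,2$. At the start of phase $\theta$, every vertex has frequency below $2\theta$. This holds initially, since every nonempty string has frequency below $n$.

A vertex is *heavy* if its frequency is at least $\theta$, and *light* otherwise. The frequencies of the out-neighbors of a fork sum to its own, and the same holds for the in-neighbors of a merge. So every heavy vertex has at most one heavy out-neighbor and at most one heavy in-neighbor. The heavy vertices therefore induce disjoint paths and cycles, which we call *components*.

An arc from a light vertex to a heavy vertex $V$ must have the form $aV\to V$ with $\mathsf{freq}(aV)<\mathsf{freq}(V)$, so $V$ is a merge. Symmetrically, a heavy vertex with a light out-neighbor is a fork. The walk visits the light vertex $\#$, so it enters and leaves every component. In the compact graph, the components consist of the heavy nodes and the edges with $|\mathsf{src}(e)|\ge\theta$.

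The *size* $k$ of a component counts its nodes, their incident edges, and the runs that intersect the intervals of its merges. By Lemma 3, the sizes in a phase sum to $O(r)$.

**Lines and regions.** Let $V_1,\dots,V_m$ be the vertices of a component in order, where $V_1$ is a merge. We give $V_t$ coordinates $[\lambda_t,\rho_t]$. Start with $[1,|V_1|]$, increment $\rho$ along each extension arc, and increment $\lambda$ along each deletion arc. We then define a bi-infinite string $W$, the *line* of the component, and a period $p=O(n)$.

- For a cycle, continue around it in both directions. One turn adds the same number $p\ge1$ to both coordinates, and the vertices spell a string $W$ with period $p$.
- For a path, the vertices spell $W[1..\rho_m]$. Append a filler character $0\notin\Sigma$, put $p=\rho_m+1$, and repeat $W$ and the path with period $p$.

In both cases $V_t=W[\lambda_t..\rho_t]$ for all $t\in\mathbb Z$. The coordinates are nondecreasing in $t$, and they increase by $p$ when $t$ increases by $m$. The line does not contain $\#$. A *shift* adds a multiple of $p$ to all coordinates of an object. We store the coordinates of the nodes in one period, but not $W$.

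We call $\lambda_s$ an *entrance* if $V_s$ is a merge, and $\rho_t$ an *exit* if $V_t$ is a fork. A merge is the first vertex with its $\lambda$-coordinate, and a fork is the last with its $\rho$-coordinate. The characters $W[x-1]$ for an entrance $x$ and $W[y+1]$ for an exit $y$ are known, since each is an edge label or $0$.

A pair $(x,y)$ is a *cell* if $[x,y]\supseteq[\lambda_t,\rho_t]$ for some $t$. For a merge $V_s$ and a fork $V_t$, the pair $(\lambda_s,\rho_t)$ is a cell exactly when $s\le t$. The *region* of the component is the set of occurring strings $W[x..y]$ over all cells $(x,y)$.

**Lemma 4.** *Let $(x,y)$ be a cell with $T[x+d..y+d]=W[x..y]$. The frontier occurrences inside $[x+d,y+d]$ are exactly the intervals $[\lambda_t+d,\rho_t+d]$ with $[\lambda_t,\rho_t]\subseteq[x,y]$.*

*Proof.* These intervals are frontier occurrences, and there is at least one. Both endpoints are monotone along the walk, so the frontier occurrences inside $[x+d,y+d]$ are consecutive. It suffices to show that a step from $[\lambda_t+d,\rho_t+d]$ that stays inside follows the component.

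A deletion does not decrease frequency, so it leads to the heavy vertex $V_{t+1}$. An extension appends $W[\rho_t+1]$, which is a character of $T$ and hence not $0$. Then $V_t$ is not the end of a path, and $V_{t+1}=V_tW[\rho_t+1]$. Backward steps are symmetric. ∎

Thus a string in a region contains only heavy frontier strings. Its leftmost frontier substring determines its component and, up to a shift, its cell. In particular, the regions are pairwise disjoint and disjoint from $D$.

**Strands.** A *strand* is a triple $\tau=(d,x,y)$, with $d$ taken modulo $n$ and $(x,y)$ a cell, such that
$$T[x+d..y+d]=W[x..y],\qquad a:=T[x+d-1]\ne W[x-1],\qquad b:=T[y+d+1]\ne W[y+1].$$
Its *type* is $(a_\tau,x_\tau,y_\tau,b_\tau)=(a,x,y,b)$. The *multiplicity* of a type is its number of strands. Types and multiplicities are invariant under shifts. We call $(x,a)$ the *in-port* and $(y,b)$ the *out-port* of the type.

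Every match between $T$ and $W$ extends to a unique maximal match, which is finite because $W$ avoids $\#$. This gives the following property of every cell $(x,y)$.

> **(S)** The occurrences of $W[x..y]$ correspond bijectively to the strands with $x_\tau\le x$ and $y_\tau\ge y$. An occurrence is preceded by $a_\tau$ if $x_\tau=x$, and by $W[x-1]$ otherwise. It is followed by $b_\tau$ if $y_\tau=y$, and by $W[y+1]$ otherwise.

A *stretch* is a maximal sequence of consecutive heavy occurrences on the walk.

**Lemma 5.** *Strands, up to shifts, correspond bijectively to stretches, modulo $n$. A stretch through $V_s,\dots,V_t$ is preceded by a light vertex $aV_s$ and followed by a light vertex $V_tb$, and its strand has type $(a,\lambda_s,\rho_t,b)$. In particular, $x_\tau$ is always an entrance and $y_\tau$ an exit.*

*Proof.* A stretch is finite and follows one component, say through $V_s,\dots,V_t$ at offset $d$. Its predecessor is light, so it has the form $aV_s$ and $V_s$ is a merge. Either $W[\lambda_s-1]=0$ or $W[\lambda_s-1]V_s$ is heavy, so $a\ne W[\lambda_s-1]$. The other end is symmetric, and $(d,\lambda_s,\rho_t)$ is a strand.

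Conversely, a strand contains an aligned occurrence of some $V_u$. The stretch through it yields an overlapping maximal match with the same offset, which must be the strand itself. By Lemma 4, a strand contains only one stretch and determines its alignment up to a shift. ∎

*Example.* Let $T=abaabababa\#$. Phase $8$ has no heavy vertices. In phase $4$, the only component is the cycle $a\to ab\to b\to ba\to a$. Its line is $\cdots abab\cdots$, with $W[1]=a$ and $p=2$. Up to shifts, the strands are the occurrences $T[1..3]$ and $T[4..10]$, with types $(\#,1,3,a)$ and $(a,1,7,\#)$.

**Computing the types.** A component may have far more than $k$ strands, but it has few types.

**Lemma 6.** *A component of size $k$ has $O(k)$ types up to shifts.*

1. *In $O(k\log r)$ time and $O(k)$ words, we can compute all types and their multiplicities, together with the starting row of one stretch of each type.*
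2. *Suppose we are given $k'=O(r)$ occurrences of nodes of the component, each as a node and a row. In $O((k+k')\log r)$ time and $O(k+k')$ words, we can find for each of them the out-port of its strand and the row of the last occurrence in its stretch.*

*Proof.* Let $U_1=V_1,U_2,\dots,U_h$ be the nodes in one period. Concatenate their intervals into one integer range, so that every integer stands for an occurrence of a node. Let $g$ send an occurrence to the next node occurrence on the walk whenever the connecting edge lies in the component.

On an edge $e$, the map $g$ is the order-preserving bijection from $\mathsf{src}(e)$ to $\mathsf{dst}(e)$. Each $\mathsf{dst}(e)$ is an interval or consists of parts of runs in the interval of a merge. So $g$ has $O(k)$ pieces. Its orbits are the stretches, restricted to nodes.

For a path, $g$ is increasing and has no fixed point, and Lemma 1 gives $O(k)$ bundles.

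For a cycle, append a copy $U_{h+1}$ of $U_1$, redirect the last edge to the copy, and apply Lemma 1 to the resulting path. Split the bundles into four classes, according to whether they start in $U_1$ and whether they end in the copy. Those that do neither are already orbits of $g$. Those that do both define the one-turn map $g^*$ on $\mathsf{interval}(U_1)$. This map is increasing and has $O(k)$ pieces. It has no fixed point because stretches are finite, so Lemma 1 applies to it too.

An orbit of $g$ that visits $U_1$ now has three parts, each possibly with zero steps:

- an orbit that ends in the copy but does not start in $U_1$;
- an orbit of $g^*$;
- an orbit that starts in $U_1$ but does not end in the copy.

Composing the three start-to-end maps gives $O(k)$ bundles. We add their step counts, with each step of $g^*$ counting as $h$ steps.

In either case, split the bundles wherever the first node, the character of $L$ at the first row, the last node, or the edge leaving the last row changes. The sets of starting points of the bundles are disjoint, as are their sets of end points, so this adds $O(k)$ bundles. Each bundle now has a single type, whose exit follows from the step count. Sorting the bundles by type proves (1).

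For (2), remove from $g$ the steps that arrive at a given occurrence. This adds $O(k')$ pieces, and the same procedure applies. Every given occurrence now starts an orbit. That orbit ends at the end of its stretch or one step before another given occurrence. These links are acyclic, and we resolve each of them once. ∎

**Lemma 7.** *Suppose we are given $O(k)$ quadruples $(a,x,y,b)$, where $a,b\in\Sigma$, $x$ is an entrance, $y$ is an exit, and $(x,y)$ is a cell. Put $P=W[x..y]$. We can compute the possibly empty intervals of $P$, $aP$, $Pb$, and $aPb$ for all quadruples in $O(k\log r)$ time and $O(k)$ words.*

*Proof.* Represent each type by the point $((\sigma+1)x_\tau,\ (\sigma+1)y_\tau+b_\tau)$, weighted by its multiplicity, and use period $(\sigma+1)p$. Lemma 2 and subtraction then count the strands with $x_\tau\le x$ whose out-port lies in a given lexicographic range. We can do the same for the subfamily with $b_\tau<W[y_\tau+1]$.

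Let $V_s$ be the merge with $\lambda_s=x$. It is a prefix of $P$, and its interval is stored. By (S), the size of $\mathsf{interval}(P)$ is the number of strands with $x_\tau\le x$ and $y_\tau\ge y$. The rows of $\mathsf{interval}(V_s)$ that precede $\mathsf{interval}(P)$ correspond to the strands with
$$x_\tau\le x,\qquad \rho_s\le y_\tau<y,\qquad b_\tau<W[y_\tau+1].$$
These two counts give $\mathsf{interval}(P)$.

By (S), a constant number of further counts gives the numbers of occurrences of $P$ followed by $b$ and by characters smaller than $b$. This gives $\mathsf{interval}(Pb)$. Backward steps give the other two intervals. ∎

**Updating the graph.** The phase ends by replacing $D$ with $D'$, the union of $D$ and all the regions.

**Lemma 8.** *The set $D'$ is a base, and every vertex of $G(D')$ has frequency below $\theta$. We can compute the compact form of $G(D')$ in $O(r\log r)$ time and $O(r)$ words.*

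*Proof.* Consider a substring of a string in a region. If it is outside $D$, it contains a frontier occurrence, and Lemma 4 shows that it lies in the same region. Since lines avoid $\#$, the set $D'$ is a base.

We next determine the new walk. A light vertex lies in no region, so all light occurrences remain frontier occurrences. Consider a stretch whose strand occupies $[i,j]$ in $T$. By Lemma 5, it lies between light occurrences $[i-1,j_0]$ and $[i_0,j+1]$. We claim that it is replaced by
$$[i-1,j_0+1],\ \dots,\ [i-1,j+1],\ [i,j+1],\ \dots,\ [i_0-1,j+1].$$
Each listed interval contains one of the two light occurrences. Hence its string is outside $D'$ and has frequency below $\theta$. Its core lies inside $[i,j]$ and so belongs to $D'$. The listed intervals are therefore frontier occurrences for $D'$. They have the same endpoint sums as the old stretch, which proves the claim.

We build the compact graph as follows, identifying nodes that have equal lengths and intervals.

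1. Make every light neighbor $aV_s$ or $V_tb$ of a heavy vertex a node, subdividing edges where necessary. Its interval is stored or follows by a backward step. An edge $e$ from $Q$ to $Q'$ has $2\,\mathsf{shift}(e)+|Q'|-|Q|$ arcs, so we can tell when no subdivision is needed. Delete the heavy nodes and their incident edges.
2. For each type $(a,x,y,b)$ up to shifts, put $P=W[x..y]$ and add the nodes and arcs $aP\to aPb\to Pb$. Lemma 7 supplies the intervals.
3. For each in-port $(\lambda_s,a)$, connect $aV_s$ and the distinct nodes $aP$ of its types in order of increasing length. These edges consist of extension arcs.
4. For each out-port $(\rho_t,b)$, connect the distinct nodes $Pb$ of its types and $V_tb$ in order of decreasing length. These edges consist of deletion arcs.
5. Contract the graph.

By the claim, Steps 2–4 create exactly the new arcs. No new vertex is represented twice. Indeed, its core lies in a region and determines a cell up to a shift. Its first and last characters then determine whether it is a vertex $aPb$ of a type, lies on the path of an in-port, or lies on the path of an out-port, and they identify that type or port. Thus the inner vertices of the new edges do not branch.

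The labels needed at new forks and merges are the characters $a$ and $b$ of the types and the known characters $W[x-1]$ and $W[y+1]$. For an edge from Step 3, the interval after its first arc equals the interval of its end node. By Lemma 6, the graph has size $O(r)$ before contraction. ∎

### 3.3 Analysis

The component sizes in a phase sum to $O(r)$, so a phase takes $O(r\log r)$ time by Lemmas 6–8. Lemma 3 applies to every base, so the size of the graph does not accumulate over the phases. Lemma 8 maintains the frequency invariant.

After the last phase, all vertices have frequency one. A repeat outside $D$ would contain a vertex of frequency at least two, so the final base contains all repeats. We obtain the following theorem.

**Theorem 9.** *From the RLBWT, we can generate the components of all phases, with their types, in $O(r\log r\log n)$ time and $O(r)$ words. Their sizes sum to $O(r\log n)$. Every nonempty repeat belongs to the region of exactly one of them.*

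## 4 Enumeration of characteristic substrings

F-enum runs the traversal of Section 3. For each region, it reports the maximal repeats in the region, or the minimal unique substrings or minimal absent words whose cores lie in it.

**Theorem 10.** *Given the RLBWT of $T$, f-enum deterministically enumerates, in $O(r)$ words of working space,*

1. *the maximal repeats in $O(r\log r\log n+occ)$ time,*
2. *the minimal unique substrings in $O(r\log r\log n)$ time, and*
3. *the minimal absent words in $O(r\log r\log n+occ)$ time,*

*where $occ$ is the number of strings in the family. Each string is reported once. A maximal repeat or minimal unique substring $P$ is reported as $(\mathsf{interval}(P),|P|)$, and a minimal absent word $Pc$ as $(\mathsf{interval}(P),|P|,c)$. In (1), f-enum can output $\mathsf{repr}(P)$ in constant additional time per child.*

We prove part (1) here and parts (2) and (3) in Appendices B and C.

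Fix a component of size $k$. Suppose that all its types are partitioned into *right groups*, each with a common exit. Suppose also that some or all of its types are partitioned into *left groups*, each with a common entrance. Both partitions must be invariant under shifts.

For a left group $A$, let $x(A)$ be its entrance and $y^*(A)$ its largest exit. For a right group $B$, let $y(B)$ be its exit and $x^*(B)$ its smallest entrance. We say that $A$ and $B$ *cross* if
$$(x(A),y(B))\text{ is a cell},\qquad y(B)\le y^*(A),\qquad x^*(B)\le x(A).$$

**Lemma 11.** *We can list the crossing pairs, up to shifts, in $O(k)$ words and in $O(k\log r)$ time plus constant time per pair. Relative to its own coordinates, each left group meets its partners in order of nondecreasing exit, with ties in any prescribed order. Likewise, each right group meets its partners in order of nonincreasing entrance.*

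*Proof.* Take as representatives the groups whose merge or fork is among $V_1,\dots,V_m$. Up to a shift, every pair is uniquely $(A,B+qp)$ for representatives $A,B$ and an integer $q$. It forms a cell exactly when $q\ge1$, or when $q=0$ and the merge of $A$ is not after the fork of $B$.

We process rounds $q=0,1,2,\dots$. Each round takes the left groups by decreasing entrance. The right groups are kept in a linked list sorted by exit. In round $0$, a right group is inserted at the front as soon as the cell condition holds for it. Any remaining right groups are inserted after that round.

To process $A$ in round $q$, scan the list from the front. At each group $B$:

- if $y(B)+qp>y^*(A)$, stop;
- otherwise, if $x^*(B)+qp>x(A)$, delete $B$;
- otherwise, report $(A,B+qp)$.

The value $x(A)-qp$ never increases during the procedure. Hence deletions are safe, and the pairs appear in the stated orders.

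Let $y_0$ be the smallest exit of a representative. We retain $A$ for round $q\ge1$ only if $y^*(A)\ge y_0+qp$, since otherwise it has no further partners. If $A$ is retained, a type of $A$ with exit $y^*(A)$ lies in some group $B+q'p$ with $q'\ge q$. Then $B+qp$ crosses $A$. So every scan after round $0$ reports a pair. Each right group is deleted at most once, and the time bound follows. ∎

For maximal repeats, we form one left group per entrance and one right group per exit. We call the cell of a crossing pair a *crossing*. A *corner* is the cell $(x_\tau,y_\tau)$ of a type.

**Lemma 12.** *If $P=W[x..y]$ is a maximal repeat in the region, then $(x,y)$ is a crossing. Conversely, every crossing that is not a corner represents a maximal repeat.*

*Proof.* If $P$ is a maximal repeat, some occurrence is not preceded by $W[x-1]$. By (S), its strand has $x_\tau=x$ and $y_\tau\ge y$. Symmetrically, some strand has $y_\tau=y$ and $x_\tau\le x$. So $(x,y)$ is a crossing.

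At a crossing that is not a corner, one strand has $x_\tau=x$ and $y_\tau>y$, and another has $y_\tau=y$ and $x_\tau<x$. By (S), the two occurrences differ in both their preceding and their following characters. Now apply (C1). ∎

*Proof of Theorem 10(1).* Report $\varepsilon$ directly. For each component, run Lemma 11 while maintaining the following information.

Each left group keeps an interval $I$, initially the interval of its merge. Each right group, with exit $y$, keeps its types sorted by entrance. It also keeps their total multiplicity for each character $b_\tau$, with the nonzero totals in a doubly linked list sorted by character. Finally, it keeps the sums $\mathit{lo}$ and $\mathit{hi}$ of the totals for the characters below and above $W[y+1]$.

At a crossing $(x,y)$ with $P=W[x..y]$, first discard from the right group the types with $x_\tau>x$, updating the totals. By the order in Lemma 11, these types are never needed again, so discarding costs $O(k)$ overall. By (S), the totals are now the frequencies of the children $Pb$ with $b\ne W[y+1]$.

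We claim that $I=\mathsf{interval}(P)$ at this moment, provided that after each crossing we remove $\mathit{lo}$ rows from the left of $I$ and $\mathit{hi}$ rows from its right. This update produces $\mathsf{interval}(W[x..y+1])$. Extending further along the line changes the interval only at the exit of a strand with $x_\tau\le x$. Up to the largest exit of the left group, every such exit gives a crossing. The same argument applies between the merge and the first crossing, and the claim follows by induction.

If $(x,y)$ is not a corner, we report $P$. We recognize a corner in constant time, as the largest remaining entrance in the right group then equals $x$. At a corner we test (C1) directly. Binary search decides whether $I$ meets two runs. The totals and the value $|I|-\mathit{lo}-\mathit{hi}$ decide whether $P$ has two children. The same data list the children and their intervals in constant time each.

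There are $O(k)$ corners up to shifts. By Lemma 12, the component costs $O(k\log r)$ time plus constant time per maximal repeat in its region. Theorem 9 completes the proof. ∎

In the example of Section 3.2, the crossings are $(1,1)$, $(1,3)$, $(1,5)$, and $(1,7)$. The first three give the maximal repeats $a$, $aba$, and $ababa$. The last is a corner and fails the test.

## 5 Modified enumeration algorithm for text positions

The outputs of Theorem 10 are suffix-array intervals. We now supplement them with positions in $T$.

**Lemma 13.** *In $O(r\log r\log n)$ time and $O(r)$ words, we can compute $\mathsf{SA}[i]$ for any $O(r)$ given rows $i$, and $\mathsf{LCP}[i]$ for every row $i$ that starts a run.*

*Proof.* For each given row $i$, we carry a *mark* through the traversal. It consists of a node $Q$, a row $i'\in\mathsf{interval}(Q)$, and an offset $\delta$ with $\mathsf{SA}[i]\equiv\mathsf{SA}[i']-\delta\pmod n$. In the initial graph, before contraction, $Q$ is the first character of row $i$, $i'=i$, and $\delta=0$. Marks move in two situations.

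- A mark lies on a heavy node $V_u$. Lemma 6(2) gives the fork $V_t$, the row, and the character $b$ with which its stretch ends. Move the mark to that row of the node $V_tb$, and add $\lambda_t-\lambda_u$ to $\delta$.
- A contraction removes the node of a mark, which then lies inside an edge $e$. If the mark is at the $z$-th row of its node, move it to the $z$-th row of $\mathsf{dst}(e)$, and add the remaining shift to $\delta$. Finding this row takes at most one backward step and one evaluation of $\mathsf{LF}^{-1}$.

The marks cost $O(r\log r)$ time per phase. At the end there are no forks or merges, so all marks lie on $\#$, whose position is $n$. Hence $\mathsf{SA}[i]\equiv-\delta\pmod n$.

For the LCP values, initialize all answers to zero. In each phase, consider every heavy merge $V_s$ and every run start $i$ with $i-1,i\in\mathsf{interval}(V_s)$. There are fewer than $r$ such pairs by Lemma 3. Lemma 6(2) gives the out-ports $(y,b)$ and $(y',b')$ of the two rows. If they differ, then $\mathsf{LCP}[i]=\min\{y,y'\}-\lambda_s+1$, and we record this value.

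Every positive value is recorded. Indeed, the longest common prefix $P$ of the two rows is a maximal repeat. In the phase whose regions contain $P$, Lemma 12 shows that $P$ begins with a heavy merge. The two out-ports then differ, since otherwise the rows would share a prefix longer than $P$. ∎

**Theorem 14.** *Within the bounds of Theorem 10, f-enum can also report a text position of each nonempty maximal repeat, of each minimal unique substring, and of $P$ for each minimal absent word $Pc$. The minimal unique substrings can be reported in text order.*

*Proof.* There are fewer than $2r$ minimal unique substrings [14]. We collect their rows, apply Lemma 13, and sort the positions.

For the other families, first compute $\mathsf{SA}$ and $\mathsf{LF}$ at both ends of every run. If $P$ is a maximal repeat, $\mathsf{interval}(P)$ is not contained in one run. So every run that meets this interval has an end inside it.

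For each left group, take from Lemma 6(1) the starting row of a stretch with the largest exit in the group, and store the run containing that row. By (S), the row lies in $\mathsf{interval}(P)$ at every crossing of the group. For a maximal repeat $P$, we therefore find an end $j\in\mathsf{interval}(P)$ of the stored run in constant time and report $\mathsf{SA}[j]$.

For a minimal absent word $aPb$ found at a crossing in Appendix C, the stored run has character $a$. We choose an end $j$ with $\mathsf{LF}(j)\in\mathsf{interval}(aP)$ and report $\mathsf{SA}[j]-1$. For the $O(k)$ other words of a component, binary search finds a run of $a$ that meets $\mathsf{interval}(P)$. For words of length two, any run of $a$ gives a position of $a$. ∎

## 6 Conclusion

F-enum enumerates maximal repeats, minimal unique substrings, and minimal absent words from the RLBWT in $O(r)$ words and $O(r\log r\log n+occ)$ time. This is within a factor $O(\log r\log n)$ of the combined size of the input and the output. It is linear in the output size once $occ\ge r\log r\log n$.

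Our results are theoretical, and we have not evaluated an implementation. The factor $\log r$ comes from sorting and searching within a phase, and the factor $\log n$ is the number of phases. It remains open whether $O(r\log(n/r)+r+occ)$ time is possible in the same space.

## Appendix A: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* The points outside both the domain and the image form $O(k)$ bundles with zero steps. Since $g$ is increasing, every other orbit moves only right or only left. Each piece also has a single direction. We treat the two directions separately, so by symmetry assume $g(i)>i$ throughout the domain.

Sweep the integers from left to right. Keep a queue of the unfinished orbits, ordered by their latest point, and let each entry record its starting point and step count. Since $g$ is increasing, a point in the image always continues the orbit at the front of the queue.

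The endpoints of the pieces and of their images cut the range into $O(k)$ segments. Membership in the domain and in the image is constant on each segment. We skip a segment that lies in neither, and process any other segment of length $\ell$ at once:

- **Domain only.** Append $\ell$ new entries, with consecutive starting points and step count zero.
- **Image only.** Remove the first $\ell$ entries and increment their counts. Their orbits end at the consecutive points of the segment.
- **Both.** Each point moves the front entry to the back and increments its count. If the queue has length $c$, write $\ell=\alpha c+\beta$ with $0\le\beta<c$. Add $\alpha$ to every count, add one more to the first $\beta$ counts, and move those $\beta$ entries to the back.

Store the queue as blocks of entries with consecutive starting points and equal counts. A balanced tree with subtree sizes and lazy additions supports splitting, concatenation, and adding to all counts in $O(\log k)$ time. Each segment creates or splits at most one block, and each removed block is a bundle. The bounds follow. ∎

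*Proof of Lemma 2.* The number of admissible $q$ for point $i$ is $\max\{0,E_i\}$, where
$$E_i=\left\lfloor\frac{\xi-\xi_i}{p}\right\rfloor+\left\lfloor\frac{\eta_i-\eta}{p}\right\rfloor+1.$$
If $\eta_i-\xi_i\ge\eta-\xi$, the two fractions have a nonnegative sum and $E_i\ge0$. Otherwise $E_i\le0$. So the answer is the sum of $\mu_iE_i$ over the points with $\eta_i-\xi_i\ge\eta-\xi$.

Process points and queries by decreasing difference $\eta-\xi$, inserting each point before the queries with the same or a smaller difference. Use the identity
$$\lfloor(u-v)/p\rfloor=\lfloor u/p\rfloor-\lfloor v/p\rfloor-[\,u\bmod p<v\bmod p\,],$$
where the bracket is $1$ if its condition holds and $0$ otherwise. A query then needs the running sums of $\mu_i$, $\mu_i\lfloor\xi_i/p\rfloor$, and $\mu_i\lfloor\eta_i/p\rfloor$. It also needs two range sums of weights, keyed by $\xi_i\bmod p$ and by $\eta_i\bmod p$. Two balanced trees provide these in $O(\log k)$ time. ∎

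## Appendix B: Proof of Theorem 10(2)

The minimal unique substrings of length at most two are read from the initial graph before contraction.

A longer one has the form $aPb$, where $P$ is a nonempty maximal repeat. By Theorem 9 and Lemma 12, $P=W[x..y]$ for a unique component and, up to a shift, a unique cell, where $x$ is an entrance and $y$ is an exit. We say that $a$ is *on the line* if $a=W[x-1]$, and that $b$ is *on the line* if $b=W[y+1]$. The following lemma serves this appendix and the next.

**Lemma 15.** *Let $\nu\in\{1,2\}$. For a component of size $k$, we can compute $O(k)$ valid queries for Lemma 7 in $O(k\log r)$ time and $O(k)$ words. Up to shifts, they include every $(a,x,y,b)$ such that $P=W[x..y]$ is a maximal repeat in the region, at least one of $a,b$ is on the line, and*
$$\mathsf{freq}(aPb)<\nu\le\min\{\mathsf{freq}(aP),\mathsf{freq}(Pb)\}.$$

*Proof.* Suppose that $b$ is on the line. If $a$ is on the line, let $F(x,a)$ be the set of strands with $x_\tau<x$. Otherwise let it be the set of strands with in-port $(x,a)$.

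By (S), for every cell $(x,y')$, the frequency of $aW[x..y']$ is the number of strands in $F(x,a)$ with $y_\tau\ge y'$. Taking $y'=y$ and $y'=y+1$ shows that $y$ is the $\nu$-th largest exit in $F(x,a)$, counted with multiplicity. So there is at most one candidate per in-port and one per entrance.

For an in-port, we read the candidate from its sorted types. For the entrances in $[1,p]$, we sweep the types with $x_\tau\in[1-2p,p]$ by increasing entrance and maintain the two largest exits, counted with multiplicity. Earlier strands are irrelevant: shifting one by $p$ and by $2p$ gives two strands with larger exits and entrances below $1$.

The case in which $a$ is on the line is symmetric and gives at most one candidate per out-port and one per exit. Finally, discard the candidates that are not cells or have $a=0$ or $b=0$. Shift the others so that $x\in[1,p]$, and remove duplicates by sorting. ∎

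If neither $a$ nor $b$ is on the line and $aPb$ occurs, then $(a,x,y,b)$ is a type by (S). Hence the types and the candidates of Lemma 15 with $\nu=2$ include every minimal unique substring whose core lies in the region.

We evaluate these $O(k)$ quadruples with Lemma 7 and report those that satisfy (C2). Each reported string has its core in the region, so it is reported only once. A component costs $O(k\log r)$ time, and Theorem 9 gives the stated bounds. ∎

## Appendix C: Proof of Theorem 10(3)

There are no minimal absent words of length one. Those of length two are the strings $ab$ with $a=\#$ or $\mathsf{freq}(ab)=0$. We list them by comparing, for each $a$, the alphabet with the sorted list of characters that follow $a$. Each comparison is charged to an output or to one of the $O(r)$ occurring strings of length two.

Now consider words $aPb$ whose core $P=W[x..y]$ lies in the region of a component of size $k$. As in Appendix B, $x$ is an entrance and $y$ is an exit. If $a$ or $b$ is on the line, the word is among the candidates of Lemma 15 with $\nu=1$. We test these candidates with Lemma 7 and (C3).

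It remains to find the words in which neither character is on the line. Form one left group for each in-port $(x,a)$ with $a\ne\#$, and one right group for each out-port $(y,b)$. Let $A$ and $B$ be such groups, and suppose that $(x,y)$ is a cell. By (S):

- $aP$ occurs if and only if $y\le y^*(A)$;
- $Pb$ occurs if and only if $x^*(B)\le x$;
- $aPb$ occurs if and only if $(a,x,y,b)$ is a type.

By (C3), the remaining minimal absent words are therefore exactly the crossing pairs that are not types. We list the crossing pairs with Lemma 11, breaking ties between equal exits by $b$. Each left group then meets its partners in increasing order of $(y,b)$. A pointer into its sorted list of types recognizes, in amortized constant time, the pairs to skip. There are $O(k)$ of these.

The output also needs $\mathsf{interval}(aP)$. Let $y'$ be the smallest exit of a type in $A$ with $y'\ge y$. By (S), the strings $aW[x..y]$ and $aW[x..y']$ occur at the same positions and so have the same interval. We precompute the latter interval for every type with Lemma 7, and a second pointer into the sorted list tracks $y'$.

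Thus a component takes $O(k)$ words and $O(k\log r)$ time, plus constant time per reported word. Summing over the components with Theorem 9 gives $O(r\log r\log n+occ)$ time and $O(r)$ words. ∎
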